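# On the Complete Set of Closed-Form Traveling Waves in the Spatio-Temporal Dynamics of a Population

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study the traveling waves of a population whose density obeys a reaction-diffusion equation with a polynomial growth term of arbitrary degree $n\ge 2$. We find all moving waves that can be built from a finite chain of first-order algebraic differential equations, with constant or variable coefficients. This class contains every wave that the method of simplest equation can produce from such equations. For odd $n$ the bounded waves come from a polynomial factorization of the growth term. For even $n$ they exist only for the generalized Fisher equation at one absolute value of the velocity. The proof classifies the invariant algebraic curves of the traveling-wave equation for all $n$.

## I. INTRODUCTION

Jordanov, Vitanov and Nikolova [1] reduced a model of migrating populations to a reaction-diffusion equation with cubic nonlinearity. They obtained a kink solution by the modified method of simplest equation [2, 3]. Such a calculation cannot tell whether another ansatz would give further waves, and it does not treat the quartic nonlinearity of their full one-population model.

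Two families of explicit waves are known in general degree. One consists of the Ablowitz–Zeppetella wave [4] and its generalization [5]. The other comes from factorizing the growth term and contains the classical kink of the cubic equation. Gasull and Giacomini [6] described this second family and left open whether its equations have algebraic waves at other velocities. They also proved that the wave of [4] is the only algebraic front of the Fisher equation.

Other completeness results concern low degrees or special nonlinearities. Meromorphic solutions are known for $n=2,3$ [7]. Invariant algebraic curves and integrability have been analyzed for quadratic, cubic and quintic Liénard equations [8]–[10] and for generalized Duffing oscillators [11]. For general polynomials, Demina [12] gives conditions for Liouvillian first integrals and represents an invariant curve as a product of Puiseux branches. This representation [12, Theorem 4.4] does not bound the number of branches. Demina and Nechitailo [13] classify invariants that are assumed to be at most quadratic in the derivative and to have a prescribed cofactor.

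Below we prove that the two known families exhaust the bounded closed-form waves **for every polynomial growth term and every nonzero velocity**. The new result is this completeness. It holds in all degrees, needs no bound on the ansatz, and allows simplest equations with variable coefficients.

## II. THE METHOD OF SIMPLEST EQUATION WITHOUT AN ANSATZ

### A. Statement of the results

We consider the equation

$$\ddot U+c\,\dot U+f(U)=0,\qquad f(u)=\gamma u^n+\dots\in\mathbb C[u],\qquad c\gamma\ne0,\quad n\ge2. \tag{1}$$

A dot denotes $d/d\xi$ and a prime denotes $d/du$. We set

$$m=\frac{n+1}{2}>1,\qquad \lambda=\frac{c}{m+1},\qquad a^2=-\frac{\gamma}{m}. \tag{2}$$

We say that $U$ has a *closed form* if it belongs to the last field of a chain

$$\mathbb C=E_0\subset E_1\subset\dots\subset E_p,\qquad \operatorname{trdeg}(E_{i+1}/E_i)\le1. \tag{3}$$

Here the $E_i$ are fields of meromorphic functions on a disc, closed under $d/d\xi$. This is Nishioka's notion of 1-reducibility; see [14, 16].

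At each step one may adjoin a solution of any first-order algebraic differential equation whose coefficients have already been constructed. Thus (3) allows Bernoulli, Riccati and Abel equations, algebraic operations, exponentials, quadratures and elliptic functions, in any finite combination. Through the Riccati equation it also allows solutions of linear second-order equations, such as Bessel and hypergeometric functions.

**Theorem 1.** *A nonconstant solution $U$ of (1) has a closed form if and only if at least one of the following holds.*

*(A) For some polynomial $P\in\mathbb C[u]$,*

$$f=-P\,(P'+c),\qquad \dot U=P(U). \tag{4}$$

*In this case $n=2\deg P-1$ is odd.*

*(B) For some $u_0\in\mathbb C$,*

$$f(u)=m\lambda^2(u-u_0)+\gamma(u-u_0)^n. \tag{5}$$

*In this case every solution satisfies $G(U,\dot U)=C\exp(-2m\lambda\xi)$ for a constant $C$, where*

$$G(u,y)=[y+\lambda(u-u_0)]^2-a^2(u-u_0)^{n+1}. \tag{6}$$

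Let $k$ be an algebraically closed differential field whose constants are $\mathbb C$. Its derivation, also written as a dot, acts on the coefficients of polynomials and series. An irreducible $F\in k[u,y]$ is *invariant* if

$$\mathcal XF:=\dot F+yF_u-(cy+f)F_y=KF \tag{7}$$

for some $K\in k[u,y]$, called the cofactor. Theorem 1 will follow from the next statement.

**Theorem 2.** *Up to a nonzero factor from $k$, every irreducible invariant polynomial is one of the following:*

- *$y-P(u)$, where $P\in\mathbb C[u]$ and $f=-P(P'+c)$;*
- *$G-s$, where $f$ has the form (5), $s\in k$ and $\dot s=-2m\lambda s$.*

The argument has four steps.

1. We split $F$ into branches at $u=\infty$. They fall into two classes.
2. If the classes have equal size, the first three power sums of the branches force (5).
3. If the sizes differ, we compute the cofactor at a suitable point in two ways. The results agree only when there is a single branch.
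4. We show that every closed-form solution lies on an invariant curve.

Step 1 follows Demina's method of Puiseux series [12]. Such series over differential fields are also used in [16]. Step 4 is the criterion of Nishioka and Umemura from the theory of the Painlevé equations [14, 15]. Steps 2 and 3 contain the new argument. The function $\Omega$ in Step 3 was suggested by index formulas for invariant curves [17], but those formulas are not used.

### B. Branches at infinity

Let $F$ be irreducible and invariant. It depends on $y$, since $\mathcal X(u-b)=y-\dot b$ is not divisible by $u-b$. Write $F=F_0(u)y^N+\dots$ with $N\ge1$.

By (7), $K=K_1(u)y+K_0(u)$ and $F_0'=K_1F_0$. Hence $K_1=0$ and $F_0\in k$. After division by $F_0$ we have

$$F=\prod_{j=1}^N(y-y_j),\qquad K\in k[u].$$

The $y_j$ are distinct Puiseux series in decreasing powers of $u$, with coefficients in $k$. Every symmetric polynomial in the $y_j$ with coefficients in $k[u]$ belongs to $k[u]$.

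The degree of a series is its largest exponent. The symbols $O(u^d)$ and $o(u^d)$ mean degree $\le d$ and degree $<d$. These estimates may be differentiated term by term.

Differentiating $F(u,y_j)=0$ gives $\dot F=-\dot y_jF_y$ and $F_u=-y_j'F_y$ at $y=y_j$. Since $F_y(u,y_j)\neq0$, Eq. (7) shows that each $y_j$ solves

$$\dot y+yy'+cy+f=0. \tag{8}$$

**Lemma 1.** *Every Puiseux solution of (8) has the form $y=\pm au^m+o(u^m)$. We call the sign its class. Moreover:*

*(i) $\dot y=O(u^{-m})$;*

*(ii) distinct solutions $y,z$ of the same class satisfy $\deg(y-z)=-m$;*

*(iii) solutions $y,z$ of opposite classes satisfy $(y+z)/2=-\lambda u+o(u)$.*

*Proof.* If $\deg y\le1$, the first three terms of (8) have degree at most 1 and cannot cancel $f$. So $\deg y>1$, and $yy'$ must cancel the leading term of $f$. This gives the stated form.

Suppose that $w\ne0$ satisfies

$$\dot w+(Yw)'+cw=0 \tag{9}$$

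with $\deg Y=m$. If $\deg w\ne-m$, the middle term has degree $\deg w+m-1>\deg w$ and cannot cancel. Hence $\deg w=-m$.

By (8), Eq. (9) holds for $w=\dot y$, $Y=y$. It also holds for $w=y-z$, $Y=(y+z)/2$. This proves (i) and (ii).

For opposite classes we have $w=y-z=\pm2au^m+o(u^m)$ and $(Yw)'=-cw+O(u^{-m})$. Integrating the leading term and dividing by $w$ gives (iii). ∎

Let $N_+$ and $N_-$ be the numbers of roots $y_j$ in the two classes. We choose the sign of $a$ so that $\delta=N_+-N_-\ge0$.

### C. Classes of equal size

Let $\delta=0$, and let $\langle\cdot\rangle$ denote the mean over $j$. By Lemma 1, the polynomial $M=\langle y_j\rangle$ satisfies $M=-\lambda u+o(u)$ and $\dot M=O(u^{-m})$. So $\dot M=0$ and $M=-\lambda(u-u_0)$ with $u_0\in\mathbb C$. We translate $u$ to make $u_0=0$.

Put $z_j=y_j+\lambda u$ and $\varphi=f-m\lambda^2u$. Then $\langle z_j\rangle=0$. Since $c-\lambda=m\lambda$, Eq. (8) becomes

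$$\dot z_j+z_jz_j'-\lambda(uz_j'-mz_j)+\varphi=0. \tag{10}$$

Consider the polynomials $\sigma=\langle z_j^2\rangle$ and $\tau=\langle z_j^3\rangle$. Let $A$ be the mean of the $z_j$ in the class $+$. The mean in the other class is then $-A$. Thus $z_j=\pm A+\varepsilon_j$, where $\varepsilon_j=O(u^{-m})$ and the $\varepsilon_j$ sum to zero in each class.

In $\sum z_j^3$ the terms containing $A^3$ and $A^2$ cancel. The remaining terms are $O(u^{-m})$. Since $\tau$ is a polynomial, $\tau=0$.

We now average (10), and then average (10) multiplied by $z_j$. This gives

$$\sigma'=-2\varphi,\qquad \dot\sigma=\lambda(u\sigma'-2m\sigma). \tag{11}$$

Differentiate the second equation with respect to $u$ and use $\dot\varphi=0$. The result is $u\varphi'=n\varphi$. Hence $\varphi=\gamma u^n$, which is (5).

For this $f$, direct substitution gives

$$\mathcal XG=-2m\lambda G. \tag{12}$$

It also shows that $z=\pm au^m$ solves (10). By Lemma 1(ii),

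$$G(u,y_j)=(z_j-au^m)(z_j+au^m)=O(1).$$

The elementary symmetric functions of these $N$ series are therefore polynomials of degree at most zero. As $k$ is algebraically closed, $G(u,y_1)=s$ for some $s\in k$.

So $F$ divides $G-s$. Since $N\ge2$, we get $F=G-s$. Finally, (7) and (12) give $\dot s=-2m\lambda s$. This proves Theorem 2 for $\delta=0$.

### D. Classes of unequal size

Let $\delta\ge1$. By Lemma 1, the discriminant $\Delta=\prod_{i<j}(y_i-y_j)^2$ has degree

$$\deg\Delta=2m\left[N_+N_--\binom{N_+}{2}-\binom{N_-}{2}\right]=m(N-\delta^2). \tag{13}$$

Consequently the polynomial

$$\prod_j\dot F(u,y_j)=\pm\Delta\prod_j\dot y_j=O\big(u^{-m\delta^2}\big)$$

is zero. So $\dot F$ shares a root with the irreducible polynomial $F$. Since $\deg_y\dot F<N$, we get $\dot F=0$. Thus $F$, $K$ and the $y_j$ have complex coefficients.

Eq. (8) now reads $f=-y_j(y_j'+c)$. It gives $\mathcal X(y-y_j)=-(y_j'+c)(y-y_j)$, and hence

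$$K=-\sum_j(y_j'+c)=fS,\qquad S=\sum_j\frac1{y_j}. \tag{14}$$

It also gives

$$\frac{y_j'}{y_j}=-\frac c{y_j}-\frac f{y_j^2},\qquad \frac{(y_i-y_j)'}{y_i-y_j}=\frac f{y_iy_j}. \tag{15}$$

We introduce the nonzero rational functions

$$\Omega=\kappa\,\frac{y_1\cdots y_N}{\Delta},\qquad g=\frac f\Omega, \tag{16}$$

where the constant $\kappa$ makes the leading coefficient of $\Omega$ at infinity equal to $a$. By (14) and (15),

$$\frac{\Omega'}{\Omega}=-cS-fS^2=-\frac{K(K+c)}f. \tag{17}$$

**Lemma 2.** *The function $g$ is a polynomial. At each zero $e$ of $g$, the number $K(e)/c$ is real and nonpositive.*

*Proof.* Fix $e\in\mathbb C$ and let $r$ be the order of $f$ at $e$. If $r=0$, then (17) is regular at $e$. So $g$ has neither a zero nor a pole there.

Let $r\ge1$. In this proof we expand the roots $y_j$ of $F$ in increasing fractional powers of $u-e$. Eqs. (14)–(16) hold for these expansions too. The orders of the roots are nonnegative because $F$ is monic. We use the fact that the order of a series $w$ equals the coefficient of $(u-e)^{-1}$ in $w'/w$.

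Suppose that $y_j(e)\ne0$. Then $y_j'+c=-f/y_j$ vanishes at $e$. Also, $y_j-y_i$ has order zero for every $i\neq j$. This is clear if $y_i(e)=0$, and it follows from (15) otherwise. Such roots contribute neither to $K(e)$ nor to the order of $\Omega$.

Let $y_1,\dots,y_l$ be the roots that vanish at $e$, with orders $d_1\ge\dots\ge d_l$. If $l=0$, then $\operatorname{ord}\Omega=0$ and $K(e)=0$, as required. Assume $l\ge1$.

If $d_j<1$, then $y_j(y_j'+c)=-f$ would have order $2d_j-1<1$, which is impossible. So $d_j\ge1$, and the same equation gives $d_j\le r$. Since $\operatorname{ord}(y_1-y_j)\ge d_j$, we obtain

$$\operatorname{ord}\Omega\le\sum_{j=1}^ld_j-2\sum_{j=2}^ld_j\le d_1\le r.$$

Thus $g$ has no finite poles and is a polynomial.

The slopes $\mu_j=y_j'(e)$, $j\le l$, satisfy

$$\mu_j^2+c\mu_j+f'(e)=0,\qquad K(e)=-\sum_{j=1}^l(\mu_j+c). \tag{18}$$

There are four cases.

1. If $r\ge2$, each $\mu_j+c$ equals $0$ or $c$. Hence $K(e)/c\le0$.
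2. If $r=1$ and $l=1$, then $\operatorname{ord}\Omega=1$. Hence $e$ is not a zero of $g$.
3. If $r=1$, $l\ge2$ and the slopes are pairwise distinct, then $l=2$ and $\mu_1+\mu_2=-c$. Hence $K(e)/c=-1$.
4. Let $r=1$, and let two roots $y_i,y_j$ have the same slope $\mu$. Then $\mu\ne0$. Put $\mu^*=-c-\mu$, so that $\mu\mu^*=f'(e)$. By (15), the positive number $q=\operatorname{ord}(y_i-y_j)$ equals $f'(e)/\mu^2=\mu^*/\mu$. Therefore $\mu/c=-1/(1+q)$ and $\mu^*/c=-q/(1+q)$ both lie in $(-1,0)$. Every slope is $\mu$ or $\mu^*$, so $K(e)/c<0$. ∎

By (13), $\deg\Omega=m\delta^2$. Lemma 2 gives $0\le\deg g=2m-1-m\delta^2$, so

$$\delta=1,\qquad \deg g=m-1>0. \tag{19}$$

**Lemma 3.** *The polynomials $g$ and $K$ differ by a constant:*

$$g=K-\frac{(N-1)\,m}{m-1}\,c. \tag{20}$$

*Proof.* We return to the expansions at infinity. Let $y$ be a root of class $+$. The other roots form $(N-1)/2$ pairs of opposite classes. By Lemma 1(iii),

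$$\sum_jy_j=y-(N-1)\lambda u+o(u).$$

Then (14) gives

$$K=-(y'+c+T),\qquad T=\theta+o(1),\qquad \theta=(N-1)m\lambda.$$

Substituting this and $f=-y(y'+c)$ in (17), we find

$$\frac{\Omega'}\Omega=\frac{(y'+c+T)(y'+T)}{y(y'+c)}=\frac{y'}y+\frac{2T}y+\frac{T(T-c)}{y(y'+c)}.$$

The last term is $O(u^{1-2m})$, and so it is $o(u^{-m})$. Thus $W=\Omega/y=1+o(1)$ satisfies $W'=(2\theta/a)u^{-m}+o(u^{-m})$. Integration gives

$$W=1-\frac{2\theta}{(m-1)a}\,u^{1-m}+o(u^{1-m}).$$

Since $y'+c=mau^{m-1}+o(u^{m-1})$, it follows that

$$g=-\frac{y'+c}{W}=-(y'+c)-\frac{2m\theta}{m-1}+o(1)=K-\frac{m+1}{m-1}\,\theta+o(1).$$

Both $g$ and $K$ are polynomials, so the remainder vanishes. With $(m+1)\lambda=c$ this is (20). ∎

By (19), $g$ has a zero $e$. Lemmas 2 and 3 give

$$\frac{(N-1)\,m}{m-1}=\frac{K(e)}c\le0.$$

Hence $N=1$. So $F=y-P(u)$ with $P\in\mathbb C[u]$, and (8) gives $f=-P(P'+c)$. This completes the proof of Theorem 2. ∎

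### E. Proof of Theorem 1

Let a nonconstant solution $U$ belong to $E_p$. It is transcendental over $E_0$. Take the largest $i$ for which $U$ is transcendental over $E_i$. Then $U$, and hence $\dot U$, is algebraic over $E_{i+1}$.

Let $k$ be the algebraic closure of $E_i$ inside an algebraic closure of $E_p$. The derivation extends uniquely, and the constants remain $\mathbb C$. By (3), the field $k(U,\dot U)$ has transcendence degree one over $k$. So the polynomial relations between $U$ and $\dot U$ are the multiples of one irreducible $F\in k[u,y]$.

Differentiating $F(U,\dot U)=0$ shows that $\mathcal XF$ is also such a relation. Thus $F$ is invariant, and Theorem 2 gives (A) or (B).

Conversely, in case (A) we take $E_1=\mathbb C(U)$. In case (B), Eq. (12) gives $G(U,\dot U)=C\exp(-2m\lambda\xi)$. We then take $E_1=\mathbb C(\exp(-2m\lambda\xi))$ and $E_2=E_1(U,\dot U)$. ∎

## III. APPLICATION TO THE DYNAMICAL MODEL OF A POPULATION

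### A. Formulation of the problem

For one population in one spatial dimension, the density $\rho$ satisfies

$$\frac{\partial\rho}{\partial t}-D\frac{\partial^2\rho}{\partial x^2}=R(\rho),\qquad D>0. \tag{21}$$

In [1, Eqs. (6), (7)] the growth rate and the interaction coefficient both depend linearly on the density. This gives

$$R(\rho)=r^0\rho\,(1+r_{11}\rho)\,\big[1-\alpha^0\rho\,(1+\alpha_{111}\rho)\big]. \tag{22}$$

The case solved in [1] is $\alpha_{111}=0$. We allow $R$ to be any real polynomial of degree $n\ge2$.

The substitution $\rho=U(\xi)$, $\xi=x-vt$, leads to (1) with $c=v/D$ and $f=R/D$. For $v=0$ the energy integral puts every profile in closed form, so we take a real $v\ne0$.

By a *wave* we mean a nonconstant real profile that is defined and bounded on the whole line. It is analytic. We say that it has a closed form if it has one near some real point.

### B. Traveling wave solutions of (21)

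**Theorem 3.** *The closed-form waves of (21) with velocity $v\ne0$ are exactly the following.*

*(i) For odd $n$, there is a real polynomial $P$ such that*

$$R=-P\,(DP'+v),\qquad \int^U\frac{du}{P(u)}=\xi-\xi_0, \tag{23}$$

*and $U$ runs between two consecutive real zeros of $P$.*

*(ii) For even $n$, there are real numbers $u_0$ and $L\ne0$ such that*

$$R(\rho)=\frac{2(n+1)v^2}{(n+3)^2D}\,(\rho-u_0)\left[1-\Big(\frac{\rho-u_0}{L}\Big)^{n-1}\right], \tag{24}$$

$$U(\xi)=u_0+L\left[1+\exp\frac{(n-1)\,v\,(\xi-\xi_0)}{(n+3)D}\right]^{-2/(n-1)}. \tag{25}$$

*Proof.* The identities of Theorem 1 extend to all real $\xi$ by analyticity.

In case (A), $P$ is real on the range of $U$, so it has real coefficients. The bounded nonconstant solutions of $\dot U=P(U)$ are those described in (i).

In case (B), the coefficient of $u^{n-1}$ in (5) shows that $u_0$ is real. The function $\dot U+cU$ has the bounded derivative $-f(U)$. By the mean value theorem, $|\dot U|\le2\sup|U|$ somewhere in each unit interval. Hence $\dot U$ is bounded.

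Therefore $G(U,\dot U)=C\exp(-2m\lambda\xi)$ is bounded on the line, which forces $C=0$. If $n$ is odd, $G$ splits into two factors of the form $y-P(u)$, and we return to case (A).

If $n$ is even, define the real number $L$ by $\gamma L^{n-1}=-m\lambda^2$. Then (5) becomes (24), and $Z=(U-u_0)/L$ satisfies

$$(\dot Z+\lambda Z)^2=\lambda^2Z^{n+1}.$$

Thus $Z\ge0$. A zero of $Z$ would also be a zero of $\dot Z$, and uniqueness for (1) would make $U$ constant. So $Z>0$ and $\dot Z=-\lambda Z\pm\lambda Z^m$ with a fixed sign.

This Bernoulli equation gives $Z^{1-m}=\pm1+C_1\exp[(m-1)\lambda\xi]$. A nonconstant solution is positive on the whole line only for the upper sign and $C_1>0$. This is (25).

Conversely, the profiles (23) and (25) are bounded, solve (1), and have a closed form by Theorem 1. ∎

In (23), $P$ is $\pm a$ times a monic divisor of $R$ of degree $m$, and $P$ determines $v$. So for odd $n$ a given equation has closed-form waves for at most $2\binom{n}{m}$ nonzero velocities. This settles the question left in [6]: another nonzero velocity occurs only through another factorization of the same form.

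For even $n$ there are at most two such velocities, $\pm v$. For example, the Fisher equation $\rho_t=\rho_{xx}+\rho(1-\rho)$ has closed-form moving waves only for $v=\pm5/\sqrt6$. Its front of minimal velocity $v=2$ lies in no chain (3).

### C. The cubic and quartic models

Let $R=\Gamma(\rho-e_1)(\rho-e_2)(\rho-e_3)$. After the zeros are relabeled, (23) requires

$$P=a(u-e_1)(u-e_2),\qquad DP'+v=2aD(u-e_3),\qquad a=\pm\sqrt{-\frac{\Gamma}{2D}}.$$

So closed-form moving waves require $\Gamma<0$ and real zeros with $e_1\ne e_2$. They are

$$U=\frac{e_1+e_2\exp[a(e_1-e_2)(\xi-\xi_0)]}{1+\exp[a(e_1-e_2)(\xi-\xi_0)]},\qquad v=aD(e_1+e_2-2e_3)\neq0. \tag{26}$$

The ansatz of [1] reduces to $Q=a_0+a_2\phi^2$ with $\dot\phi=p\phi+q\phi^3$. It makes $\dot Q$ quadratic in $Q$, so its kinks belong to the classical family (26). By Theorem 3, no other ansatz or chain of simplest equations of the kind (3) can add a moving wave to this family.

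Now let (22) be quartic. A polynomial (24) with $n=4$ has exactly two real zeros, $u_0$ and $u_0+L$. These must be $0$ and $-1/r_{11}$, in either order. Comparing coefficients gives two possibilities:

$$\alpha^0=r_{11},\quad \alpha_{111}=-r_{11},\quad v^2=\tfrac{49}{10}Dr^0,\quad u_0=0,\quad L=-1/r_{11}; \tag{27}$$

$$\alpha^0=-r_{11},\quad \alpha_{111}=r_{11}/3,\quad v^2=-\tfrac{49}{30}Dr^0,\quad u_0=-1/r_{11},\quad L=1/r_{11}. \tag{28}$$

In both cases the wave is

$$\rho(x,t)=u_0+L\left[1+\exp\frac{3v(x-vt-\xi_0)}{7D}\right]^{-2/3}. \tag{29}$$

It is a positive density when $r_{11}<0$. For all other parameter values, the quartic model has no moving wave in closed form.

## IV. CONCLUSIONS

We have determined all closed-form moving waves of a one-population model with an arbitrary polynomial growth term. Each is a monotone kink, given by (23) or (25). The result rests on Theorem 2, by which an irreducible invariant curve of (1) has degree at most two in the derivative, whatever the degree of $f$.

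Theorem 2 with $k=\mathbb C$ also covers algebraic waves for a polynomial diffusion coefficient $D(\rho)$. Indeed, the variable $y=D(U)\dot U$ satisfies $yy'+vy+D(u)R(u)=0$.

The constancy of the coefficient $c$ is essential. With a linear damping function, quintic Liénard equations can have irreducible invariant curves of degree nine [10]. The corresponding classification for models with nonlinear convection, and for coupled waves of several populations, is not addressed here.

## REFERENCES

[1] I. Jordanov, N. K. Vitanov, E. Nikolova, "On nonlinear waves in the spatio-temporal dynamics of interacting populations," arXiv preprint (2012).

[2] N. A. Kudryashov, "Simplest equation method to look for exact solutions of nonlinear differential equations," *Chaos Solitons Fractals* 24 (2005).

[3] N. K. Vitanov, Z. I. Dimitrova, H. Kantz, "Modified method of simplest equation and its application to nonlinear PDEs," *Appl. Math. Comput.* 216 (2010).

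[4] M. J. Ablowitz, A. Zeppetella, "Explicit solutions of Fisher's equation for a special wave speed," *Bull. Math. Biol.* 41 (1979).

[5] P. Kaliappan, "An exact solution for travelling waves of $u_t=Du_{xx}+u-u^k$," *Physica D* 11 (1984).

[6] A. Gasull, H. Giacomini, "Explicit traveling waves and invariant algebraic curves," arXiv:1305.2775.

[7] R. Conte, T. W. Ng, C. Wu, "Hayman's classical conjecture on some nonlinear second-order algebraic ODEs," *Complex Var. Elliptic Equ.* 60 (2015).

[8] M. V. Demina, C. Valls, "On the Poincaré problem and Liouvillian integrability of quadratic Liénard differential equations," *Proc. Roy. Soc. Edinburgh A* 150 (2020).

[9] M. V. Demina, D. I. Sinelshchikov, "Integrability properties of cubic Liénard oscillators with linear damping," *Symmetry* 11 (2019).

[10] M. V. Demina, "Necessary and sufficient conditions for the existence of invariant algebraic curves," *Electron. J. Qual. Theory Differ. Equ.* (2021), No. 48.

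[11] M. V. Demina, "Liouvillian integrability of the generalized Duffing oscillators," *Anal. Math. Phys.* 11 (2021).

[12] M. V. Demina, "Integrability and solvability of polynomial Liénard differential systems," arXiv:2110.14306.

[13] M. V. Demina, V. G. Nechitailo, "Jacobi last multipliers and metrisability of Liénard differential equations," arXiv:2610.29597.

[14] K. Nishioka, "A note on the transcendency of Painlevé's first transcendent," *Nagoya Math. J.* 109 (1988).

[15] H. Umemura, "Second proof of the irreducibility of the first differential equation of Painlevé," *Nagoya Math. J.* 117 (1990).

[16] J. Freitag, R. Jaoui, D. Marker, J. Nagloo, "On the equations of Poizat and Liénard," arXiv:2201.03838.

[17] M. Brunella, "Some remarks on indices of holomorphic vector fields," *Publ. Mat.* 41 (1997).
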